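\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}

\title[Adimurthi-Druet extremals: full range and non-uniqueness]{Extremals of Adimurthi-Druet type in fractional dimensions: the full parameter range and loss of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Trudinger-Moser supremum of Adimurthi-Druet type on the entire space of fractional dimension, for every exponent $p>1$, every weight $\theta>-1$ and all parameters $\eta\ge0$, $\mu>0$. We determine when it is finite, which can happen for $\eta\ge1$, and we describe the region where it is attained. We then show that extremal functions need not be unique. A continuous curve of subcritical parameters issues from the endpoint of the critical existence range. On this curve there are two different nonnegative maximizers, and across it the $L^p$ norm of the maximizers jumps. This holds in particular in $W^{1,N}(\R^N)$ for every $N\ge2$. The proofs rest on a two-term expansion, with explicit constants, of the scale invariant Trudinger-Moser supremum.
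\end{abstract}

\maketitle

\section{Introduction}

On a bounded domain $\Omega\subset\R^N$, the Trudinger-Moser inequality \cite{Tr,Mo} says that
\[
\sup_{u\in W^{1,N}_0(\Omega),\ \|\nabla u\|_N\le1}\int_\Omega e^{\mu|u|^{\frac N{N-1}}}\dd x<\infty
\quad\Longleftrightarrow\quad \mu\le N\omega_{N-1}^{\frac1{N-1}},
\]
where $\omega_{N-1}$ is the area of the unit sphere. Carleson and Chang \cite{CC} found extremal functions on balls. For $N=2$, Adimurthi and Druet \cite{AD} showed that the critical exponent can be multiplied by $1+\eta\|u\|_2^2$ as long as $\eta$ is below the first Dirichlet eigenvalue. Mancini and Thizy \cite{MT} proved that the extremals disappear when $\eta$ is close to that eigenvalue. Inequalities of this type on $\R^N$, and their extremals, were studied in \cite{DS,LZ,Ng}.

The radial form of these problems makes sense in non-integer dimensions. For $\theta>-1$ put
\[
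\mathrm{d}\lambda_\theta=\omega_\theta r^\theta\dd r,\qquad \omega_\theta=\frac{2\pi^{(\theta+1)/2}}{\Gamma((\theta+1)/2)},\qquad L^p_\theta=L^p((0,\infty),\lambda_\theta).
\]
Only the positivity of $\omega_\theta$ will matter. Let $p>1$ and $\alpha=p-1$. The weighted Sobolev space $X^{1,p}_\infty(\alpha,\theta)$, see \cite{CFM,OO}, consists of the locally absolutely continuous functions on $(0,\infty)$ with
\[
\|u\|^p=\|u'\|^p_{L^p_\alpha}+\|u\|^p_{L^p_\theta}<\infty .
\]
Write $\varphi_p(y)=\sum_{j\in\mathbb N,\,j\ge p-1}y^j/j!$ and $\mu_{\alpha,\theta}=(\theta+1)\omega_\alpha^{1/\alpha}$. The object of this paper is
\begin{equation}\label{sup}
AD(\eta,\mu,\alpha,\theta)=\sup_{\|u\|=1}\int_0^\infty\varphi_p\Big(\mu\big(1+\eta\|u\|^p_{L^p_\theta}\big)^{\frac1{p-1}}|u|^{\frac p{p-1}}\Big)\dd\lambda_\theta .
\end{equation}
For $p=N$ and $\theta=N-1$, Schwarz symmetrization identifies \eqref{sup} with the corresponding supremum over $W^{1,N}(\R^N)$.

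The supremum \eqref{sup} was introduced by de Oliveira and do \'O \cite{OO}, after the case $\eta=0$ had been treated in \cite{AF,OO2}. For $p\ge2$ and $\theta\ge0$ they proved that it is finite when $\eta<1$ and $\mu\le\mu_{\alpha,\theta}$, and infinite at $(\eta,\mu)=(1,\mu_{\alpha,\theta})$. If moreover $\theta\ge\alpha$, they obtained maximizers in two situations. The first is $\eta<1$ and $\mu<\mu_{\alpha,\theta}$, where for $p=2$ they require
\begin{equation}\label{B2}
\mu>\frac{2(1+2\eta)}{(1+\eta)^2B_{2,\theta}},\qquad B_{2,\theta}=\sup_{u\ne0}\frac{\|u\|^4_{L^4_\theta}}{\|u'\|^2_{L^2_1}\|u\|^2_{L^2_\theta}} .
\end{equation}
The second is $\mu=\mu_{\alpha,\theta}$ with $\eta$ below an unspecified constant. They also showed that there is no maximizer when $p=2$ and $\mu$ is small.

We consider \eqref{sup} for all $p>1$, $\theta>-1$, $\eta\ge0$ and $\mu>0$, and we ask whether it is finite, whether it is attained, and whether the maximizer is unique. Set
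\[
\beta=\Big(\frac{\mu}{\mu_{\alpha,\theta}}\Big)^{p-1},\qquad S(\eta,\beta)=\frac{AD(\eta,\mu,\alpha,\theta)}{\mu_{\alpha,\theta}^{p-1}},\qquad
\beta_c(\eta)=\begin{cases}1,&\eta\le1,\\ \dfrac{4\eta}{(1+\eta)^2},&\eta\ge1.\end{cases}
\]
We shall see that $S$ does not depend on $\theta$. Let $\gamma$ be Euler's constant and $\Psi$ the digamma function. Let $A=A(p)$ be the constant term of the Green function in Lemma~\ref{green}. Put $\chi=1/(p-1)!$ if $p\in\mathbb N$ and $\chi=0$ otherwise, and define
\begin{equation}\label{constants}
K=e^{A+\gamma+\Psi(p)},\qquad \kappa=\frac{p}{2(p-1)}\Big(\frac{\pi^2}6-\Psi'(p)\Big)+\frac\chi K,\qquad \eta_0=\frac{\sqrt\kappa}{1+\sqrt\kappa}.
\end{equation}
For $p=2$ one has $K=e^{1-2\gamma}$, $\kappa=1+e^{2\gamma-1}$ and $\eta_0=0.595\ldots$

Our first result gives the exact range of the inequality.

\begin{theorem}\label{T1}
$S(\eta,\beta)$ is finite if and only if either $\beta<\beta_c(\eta)$, or $\beta=1$ and $\eta<1$. If $\eta\ge1$ and $\beta=(1-\delta)\beta_c(\eta)$, then as $\delta\downarrow0$
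\[
S(1,\beta)\sim\frac K{2\sqrt\delta},\qquad S(\eta,\beta)\sim\frac{\eta-1}{\eta+1}\,\frac K\delta\quad(\eta>1).
\]
\end{theorem}

The next two theorems concern attainability in this range.

\begin{theorem}[Subcritical case]\label{T2}
Let $\eta\ge0$ and $0<\beta<\beta_c(\eta)$.
\begin{itemize}
\item[$(1)$] If $p\ne2$, then $S(\eta,\beta)$ is attained.
\item[$(2)$] If $p=2$, there is a threshold $\beta_*(\eta)$, given by \eqref{betastar}, with
\[
0<\beta_*(\eta)\le\beta_1(\eta):=\frac{2(1+2\eta)}{(1+\eta)^2\mu_{1,\theta}B_{2,\theta}}<\beta_c(\eta).
\]
For $\beta>\beta_*$ the supremum is attained. For $\beta<\beta_*$ it equals $\beta(1+\eta)$ and is not attained. If $\beta_*<\beta_1$, it is also attained at $\beta=\beta_*$.
\end{itemize}
\end{theorem}

\begin{theorem}[Critical case]\label{T3}
There is a number $\eta_*=\eta_*(p)$, given by \eqref{etastar}, with
\[
0.47<\frac{\pi}{\pi+\sqrt{12}}<\eta_0<\eta_*<1,
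\]
such that $S(\eta,1)$ is attained if and only if $\eta\le\eta_*$. For $\eta_*\le\eta<1$ one has $S(\eta,1)=K/(1-\eta)$.
\end{theorem}

Our main result shows that the point $(\eta_*,1)$ is the end of a transition curve inside the subcritical region, and that uniqueness fails along this curve. Put
\[
\Lambda(\eta)=\frac{\eta^2}{(1-\eta)^2}-\kappa .
\]
This is positive for $\eta_0<\eta<1$.

\begin{theorem}[Non-uniqueness]\label{T4}
For every $p>1$ there are constants $\delta_0,c,C>0$ and a continuous function $\eta_c:(0,\delta_0)\to(\eta_*,1)$ with
\[
c\sqrt\delta\le\eta_c(\delta)-\eta_*\le C\sqrt\delta
\]
such that the following hold for $\beta=1-\delta$ and $0<\delta<\delta_0$.
\begin{itemize}
\item[$(1)$] If $0\le\eta<\eta_c(\delta)$, every maximizer satisfies $\|u\|^p_{L^p_\theta}\ge c$.
\item[$(2)$] If $\eta_c(\delta)<\eta<1$, every maximizer satisfies $\|u\|^p_{L^p_\theta}\le C\sqrt\delta/(1-\eta)$.
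\item[$(3)$] If $\eta=\eta_c(\delta)$, there are two different nonnegative maximizers $u_\delta$ and $v_\delta$. They satisfy
\[
\|u_\delta\|^p_{L^p_\theta}\ge c,\qquad \|v_\delta\|^p_{L^p_\theta}\sim\frac1{1-\eta_*}\sqrt{\frac\delta{\Lambda(\eta_*)}}\quad\text{as }\delta\downarrow0 .
\]
\end{itemize}
Moreover, for fixed $\eta\in(\eta_*,1)$ and any choice of maximizers $u$, as $\delta\downarrow0$,
\begin{equation}\label{sqrtlaw}
S(\eta,1-\delta)=\frac K{1-\eta}\Big(1-2\sqrt{\Lambda(\eta)\delta}+o(\sqrt\delta)\Big),\qquad \|u\|^p_{L^p_\theta}\sim\frac1{1-\eta}\sqrt{\frac\delta{\Lambda(\eta)}} .
\end{equation}
\end{theorem}

In particular, for every $N\ge2$, the subcritical functional of \cite{Ng} can have two maximizers in $W^{1,N}(\R^N)$ that are not related by a translation or a change of sign. This contrasts with two recent uniqueness theorems: that of Li and Sun \cite{LS} for Moser's inequality on the disk, and that of Cassani, Zhang and Zhu \cite{CZZ} for the scale invariant inequality in the plane.

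The thresholds $\beta_*$ and $\eta_*$ are expressed through the Adachi-Tanaka constant \cite{AT}, and we have no closed form for them. We do not decide for which $\eta$ one has $\beta_*=\beta_1$, nor whether the supremum is then attained at $\beta=\beta_*$. This is the only case in which our description of attainability is incomplete.

The reduction to the Adachi-Tanaka constant follows \cite{CST,LLZ,OO2}. The treatment of vanishing, and the existence of a threshold in $\mu$, follow Ishiwata \cite{Is} and Ikoma, Ishiwata and Wadade \cite{IIW}. The closest work in method is that of Guo and Liu \cite{GL}. For singular inequalities in integer dimension under inhomogeneous constraints, they compute the first correction to the subcritical supremum by blow-up analysis, and they deduce a threshold at which the supremum is attained. Higher order expansions in the plane appear in \cite{IMNS}. Our expansion, Proposition~\ref{expansion}, holds for all real $p>1$ and does not use the Euler-Lagrange equation. It combines a level set argument of Moser and Adams \cite{Mo,Ad} with the rigidity of the Carleson-Chang inequality.

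Section~\ref{s2} reduces the problem to a function of one variable. Section~\ref{s3} contains the expansion and the proof of Theorem~\ref{T1}. Theorems~\ref{T2} and \ref{T3} are proved in Section~\ref{s4}, and Theorem~\ref{T4} in Section~\ref{s5}.

\section{Notations and preliminary results}\label{s2}

Throughout, $q=p/(p-1)$ and $H=\gamma+\Psi(p)$. The letters $c,C$ denote positive constants that may change from line to line. Let $W$ be the space of locally absolutely continuous functions $w$ on $\R$ for which
\[
E(w)=\int_\R|w'|^p\dd t\qquad\text{and}\qquad M(w)=\int_\R|w|^pe^{-t}\dd t
\]
are finite, and put
\[
J(w)=\int_\R\varphi_p(|w|^q)e^{-t}\dd t .
\]
The substitution
\begin{equation}\label{subst}
u(r)=\mu_{\alpha,\theta}^{-1/q}\,w(t),\qquad e^{-t}=\frac{\omega_\theta\,r^{\theta+1}}{(\theta+1)\mu_{\alpha,\theta}^{p-1}}
\end{equation}
maps $X^{1,p}_\infty(\alpha,\theta)$ onto $W$. It gives $\|u'\|^p_{L^p_\alpha}=E(w)$, $\|u\|^p_{L^p_\theta}=M(w)$ and $\mathrm d\lambda_\theta=\mu_{\alpha,\theta}^{p-1}e^{-t}\dd t$. A translation in $t$ preserves $E$ and multiplies $M$ and $J$ by the same positive factor, which can be chosen freely.

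Let $k$ be the least integer larger than $p-1$, and let $\sigma=k/(p-1)-1>0$. Then
\begin{equation}\label{phi}
\varphi_p(y)=\chi y^{p-1}+\sum_{j\ge k}\frac{y^j}{j!},\qquad \varphi_p(y)\le\min\{1,y^{p-1}\}\,e^y\qquad(y\ge0).
\end{equation}

\begin{lemma}\label{green}
There are a constant $A$ and a positive increasing function $g$ on $\R$ such that $\big((g')^{p-1}\big)'=g^{p-1}e^{-t}$, $M(g)=p-1$ and
\[
g(t)=t+A+O(e^{-t/2}),\qquad h(t):=\frac{g(t)}{g'(t)}=t+A+O(e^{-t/2})\qquad\text{as }t\to+\infty .
\]
Moreover $h^p\le(p-1)e^t$ on $\R$. For all $w\in W$, $T\in\R$ and $\tau>0$,
\begin{equation}\label{trace}
|w(T)|^p\,h(T-\ln\tau)^{1-p}\le\int_{-\infty}^T\big(|w'|^p+\tau|w|^pe^{-t}\big)\dd t ,
\end{equation}
and equality holds if $\tau=1$ and $w=g$ on $(-\infty,T]$.
\end{lemma}

\begin{proof}
Let $h_j$ solve
\begin{equation}\label{ric}
h'=1-\frac{h^pe^{-t}}{p-1}
\end{equation}
with $h_j(-j)=0$. The functions $0$ and $\bar h=((p-1)e^t)^{1/p}$ are barriers, so $0<h_j<\bar h$ on $(-j,\infty)$. The $h_j$ increase with $j$. Their limit $h$ solves \eqref{ric} on $\R$, with $0<h\le\bar h$ and $0\le h'\le1$. Hence $h'=1+O(t^pe^{-t})$ and $h=t+A+O(t^pe^{-t})$ as $t\to+\infty$, for some constant $A$.

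Define $g$ by $g'/g=1/h$ and $g(t)/t\to1$. The expansion of $g$ follows from that of $h$, and \eqref{ric} gives the equation for $g$. Since $1/h\ge ce^{-t/p}$, the function $g$ decays faster than any exponential at $-\infty$. As $g'$ is increasing, $g'(-\infty)=0$. The equation implies $(p-1)((g')^p)'=(g^p)'e^{-t}$, and integration gives $M(g)=p-1$.

By translation it suffices to prove \eqref{trace} for $\tau=1$. By \eqref{ric} and Young's inequality,
\[
\big(|w|^ph^{1-p}\big)'=p|w|'\Big(\frac{|w|}h\Big)^{p-1}-(p-1)\Big(\frac{|w|}h\Big)^p+|w|^pe^{-t}\le|w'|^p+|w|^pe^{-t}.
\]
This proves \eqref{trace} when $w$ vanishes near $-\infty$. The general case follows by cutting off on $(-j,-j+1)$, where $\int|w|^p\dd t\le e^{1-j}M(w)$. For $w=g$ the last display is an equality, and $g^ph^{1-p}=g(g')^{p-1}\to0$ at $-\infty$.
\end{proof}

The equality case shows that $h$, and therefore $A$, is uniquely determined. For $p=2$ we have $g=2K_0(2e^{-t/2})$, where $K_0$ is the modified Bessel function, so $A=-2\gamma$. By \eqref{trace},
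\begin{equation}\label{pointwise}
E(w)+M(w)\le1\quad\Longrightarrow\quad|w|^q\le h\le Ce^{t/p}\ \text{ on }\R .
\end{equation}
In particular, the elements of $X^{1,p}_\infty(\alpha,\theta)$ vanish at infinity.

For $s>0$ define the Adachi-Tanaka constant
\[
\Phi(s)=\sup_{E(w)=s}\frac{J(w)}{M(w)} .
\]
By \eqref{phi},
\begin{equation}\label{series}
\Phi(s)=\chi+\sup_{E(w)=1}\sum_{j\ge k}c_j(w)\,s^{\frac j{p-1}-1},\qquad c_j(w)=\frac1{j!\,M(w)}\int_\R|w|^{jq}e^{-t}\dd t .
\end{equation}
So $\Phi$ is nondecreasing, and it is a convex function of $\ln s$.

\begin{lemma}\label{AT}
For $0<s<1$ the supremum $\Phi(s)$ is finite and attained. On $(0,1)$ the function $\Phi$ is continuous and strictly increasing, and
\begin{equation}\label{small}
\Phi(s)=\chi+(b+o(1))s^\sigma\quad\text{as }s\to0,\qquad b=\sup_{E(w)=1}c_k(w)\in(0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
By translation we may restrict to $E(w)=s$ and $M(w)=1-s$. Put $\widetilde J=J-\chi M$. For $t\ge0$, \eqref{pointwise} and H\"older's inequality give $|w(t)|\le C+s^{1/p}t^{1/q}$. Hence the integrand of $\widetilde J$ is at most $Ce^{-ct}$ there, with constants depending on $s$. For $t\le0$, \eqref{phi} and \eqref{pointwise} bound this integrand by $Ce^{ct}|w|^pe^{-t}$. Thus $\Phi(s)<\infty$, and the tails of $\widetilde J$ are uniformly small.

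A maximizing sequence has a subsequence that converges locally uniformly to some $w$ with
\[
E(w)\le s,\qquad M(w)\le1-s,\qquad \widetilde J(w)=(1-s)(\Phi(s)-\chi)>0 .
\]
The quotient $\widetilde J(\lambda w)/M(\lambda w)$ is strictly increasing in $\lambda>0$. Therefore $E(w)=s$ and $w$ is a maximizer. The same fact shows that $\Phi$ is strictly increasing, and continuity follows from convexity. Finally, $b<\infty$ because $\Phi(1/2)<\infty$. For $s\le1/2$, the terms with $j>k$ in \eqref{series} add up to at most $(2s)^{\sigma+1/(p-1)}\Phi(1/2)$. This gives \eqref{small}.
\end{proof}

We put $\Phi(0)=\chi$.

\begin{lemma}\label{reduction}
Let $s(m)=\beta(1+\eta m)(1-m)$ and
\[
F(m)=\beta m(1+\eta m)\,\Phi(s(m)).
\]
Then $S(\eta,\beta)=\sup_{0<m<1}F(m)$. Suppose that $s(m)<1$ on $(0,1)$. Then \eqref{sup} has a maximizer with $\|u\|^p_{L^p_\theta}=m$ if and only if $m\in(0,1)$ and $F(m)=S(\eta,\beta)$. The maximizer can be taken nonnegative.
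\end{lemma}

\begin{proof}
Let $\|u\|=1$ and $m=\|u\|^p_{L^p_\theta}$, so that $0<m<1$. With $w$ as in \eqref{subst}, put $v=(\beta(1+\eta m))^{1/p}w$. The integral in \eqref{sup} equals $\mu_{\alpha,\theta}^{p-1}J(v)$, and the constraints become
\[
E(v)=s(m),\qquad M(v)=\beta m(1+\eta m).
\]
By translation, the supremum of $J(v)$ under these constraints is $F(m)$. If $s(m)<1$, it is attained by Lemma~\ref{AT}, and we may replace $v$ by $|v|$.
\end{proof}

\section{The sharp inequality}\label{s3}

For $0<\ve\le1$ put $G(\ve)=\ve\,\Phi(1-\ve)$. For $\ve<1$ this is
\[
G(\ve)=\max\{J(w):E(w)=1-\ve,\ M(w)=\ve\}.
\]

\begin{proposition}\label{expansion}
For all sufficiently small $\ve>0$,
\[
K(1+\kappa\ve)\le G(\ve)\le K(1+\kappa\ve)+o(\ve).
\]
\end{proposition}

The lower bound has no error term. This is what will give the strict inequality $\eta_*>\eta_0$.

Let $\langle\cdot\rangle$ denote the mean with respect to the probability measure $(p-1)z^{p-2}\dd z$ on $(0,1)$, and put $Z=\ln(1-z)+H$. We have $\langle(1-z)^x\rangle=\Gamma(p)\Gamma(1+x)/\Gamma(p+x)$. Differentiating the logarithm of this identity at $x=0$ gives
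\begin{equation}\label{moments}
\langle Z\rangle=0,\qquad\langle Z^2\rangle=\zeta_2,\qquad\langle Z^3\rangle=-2\zeta_3,\qquad\langle Z^4\rangle=6\zeta_4+3\zeta_2^2,
\end{equation}
where $\zeta_j=\sum_{i\ge1}\big(i^{-j}-(i+p-1)^{-j}\big)$. In particular $\zeta_2=\pi^2/6-\Psi'(p)$, so that
\begin{equation}\label{kappa}
\kappa=\frac q2\,\zeta_2+\frac\chi K .
\end{equation}

\subsection{The lower bound}
As in the usual test function argument, we glue a bubble to the Green function. Let $a$ be large and $T=a/2$. We write $\approx$ for equality up to $O(e^{-ca})$. Define $z=z(t)\in(0,1)$ and $v=v(t)$ by
\[
t+A=a+(p-1)H+(p-1)\ln\frac{1-z}z,\qquad v=a+(p-1)Z=t+A+(p-1)\ln z .
\]
Then $z'=-z(1-z)/(p-1)$ and $v'=z$. Also $z(T)\approx1$ and $v(T)\approx g(T)\approx h(T)$. Put
\[
w=a^{-1/p}\,\frac{v(T)}{g(T)}\,g\quad\text{on }(-\infty,T],\qquad w=a^{-1/p}v\quad\text{on }[T,\infty).
\]
By Lemma~\ref{green}, $M(w)\approx(p-1)/a$, and the part of $M(w)$ over $(T,\infty)$ is $\approx0$. We also have
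\[
\int_\R(z-z^p)\dd t=(p-1)\int_0^1\frac{1-z^{p-1}}{1-z}\dd z=(p-1)H .
\]
Hence the equality case of \eqref{trace} gives
\[
a\big(E(w)+M(w)\big)\approx v(T)+\int_T^\infty z^p\dd t\approx v(+\infty)-(p-1)H=a .
\]

On $[T,\infty)$ the quotient $v/a$ stays in $[1/3,2]$. There, Taylor's formula gives $w^q=a(v/a)^q=a+pZ+r$, where $r\ge0$ by convexity and
\[
r=\frac{pZ^2}{2a}+\frac{p(2-p)Z^3}{6a^2}+O\Big(\frac{Z^4}{a^3}\Big).
\]
A direct computation shows that $e^{a+pZ-t}|\mathrm dt|=K(p-1)z^{p-2}|\mathrm dz|$. The values $z>z(T)$ contribute $\approx0$ to each moment of $Z$. Using $e^r\ge1+r+r^2/2$ and \eqref{moments}, we obtain
\begin{equation}\label{lowinner}
\int_T^\infty e^{w^q-t}\dd t\ge K\Big(1+\frac{p\zeta_2}{2a}+\frac d{a^2}+O(a^{-3})\Big),\qquad d=\frac{3p^2}4\zeta_4-\frac{p(2-p)}3\zeta_3 .
\end{equation}
Here $d>0$. This is clear for $p\ge2$. For $p<2$ it follows from
\[
\zeta_3\le(1-p^{-3})\sum_{i\ge1}i^{-3}\le2(1-p^{-4})\le2\zeta_4 .
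\]

Now let $w_a=w/(E(w)+M(w))^{1/p}$ and $\ve=M(w_a)\approx(p-1)/a$. Since $w^q=O(a)$, we have $w_a^q\approx w^q$ uniformly. On $[T,\infty)$, replacing the exponential by $\varphi_p$ changes the integral by $\approx0$. On $(-\infty,T]$ we use $\varphi_p(w_a^q)\ge\chi w_a^p$. By \eqref{kappa} and \eqref{lowinner},
\[
G(\ve)\ge J(w_a)\ge K(1+\kappa\ve)+Kd\,a^{-2}+O(a^{-3})\ge K(1+\kappa\ve)
\]
for large $a$. Since $\ve$ depends continuously on $a$, it takes all small positive values. This proves the lower bound in Proposition~\ref{expansion}.

\subsection{The upper bound}
The inequality $\mathcal D\ge0$ in the next lemma is the one used by Carleson and Chang \cite{CC}. We prove it by an entropy argument, in the spirit of the duality in \cite{CL}, because this also identifies the almost optimal functions.

\begin{lemma}\label{CCl}
Let $v$ be locally absolutely continuous on $[T,\infty)$, with $v'\in L^p(T,\infty)$. Put $\mathcal N=\int_T^\infty e^{qv-t}\dd t$ and $\rho=e^{qv-t}/\mathcal N$. Then
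\[
\mathcal D:=H+qv(T)-T+\frac1{p-1}\int_T^\infty|v'|^p\dd t-\ln\mathcal N\ge0 .
\]
Suppose that $\mathcal D\to0$ along a sequence of pairs $(T,v)$. Then, after subtracting suitable constants from $v$, the law of $qv$ under $\rho\dd t$ converges weakly to the law of $pZ$.
\end{lemma}

\begin{proof}
Since $v=O(t^{1/q})$, the density $\rho$ decays exponentially, and the integrals below converge. Put $R(t)=\int_t^\infty\rho$ and $\xi=(R-R^q)/\rho$. Integration by parts gives
\[
\ln\mathcal N=\int_T^\infty\rho\,(qv-t-\ln\rho)\dd t=qv(T)-T+\int_T^\infty(qRv'-R-\rho\ln\rho)\dd t .
\]
The substitution $R=z^{p-1}$ and \eqref{moments} give $-\int_0^1\ln(R-R^q)\dd R=1+H$. Writing $R=R^q+\rho\xi$ and $\ln\rho=\ln(R-R^q)-\ln\xi$, we find
\begin{equation}\label{deficit}
\mathcal D=\int_0^1(\xi-1-\ln\xi)\dd R+\int_T^\infty\Big(\frac{|v'|^p}{p-1}+R^q-qRv'\Big)\dd t .
\end{equation}
In the first integral, $R\in(0,1)$ is the independent variable. Both integrands are nonnegative. By Young's inequality, the second vanishes only when $v'=R^{q-1}$.

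Suppose that $\mathcal D\to0$. Then $\xi\to1$ in $L^1(0,1)$. Since $|\mathrm dt|=\xi\,|\mathrm dR|/(R-R^q)$, a compact interval of values of $R$ in $(0,1)$ corresponds to a $t$-interval of bounded length. On that interval, \eqref{deficit} and strict convexity give $\int|v'-R^{q-1}|\dd t\to0$. Hence, locally uniformly in $R=z^{p-1}\in(0,1)$,
\[
v(R)-v(1/2)\longrightarrow\int_R^{1/2}\frac{x^{q-1}}{x-x^q}\dd x=(p-1)\ln(1-z)+\text{const}.
\]
The conclusion follows, because $R$ is uniformly distributed under $\rho\dd t$.
\end{proof}

The second tool is a version of the level set estimate of \cite{Mo,Ad}.

\begin{lemma}\label{level}
Let $w\ge0$ and $E(w)+M(w)=1$, and put $D(t)=t-w(t)^q$. Then $D\ge-C$ on $[0,\infty)$. If $1\le t_1<t_2$ and $L=t_2-t_1$, then
\begin{equation}\label{alt}
D(t_1)\ge c\min\{t_1,L\}-C\qquad\text{or}\qquad D(t_2)\ge L/2-C .
\end{equation}
Moreover, for $\ell\ge0$,
\begin{equation}\label{leveltail}
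\int_{\{t\ge1,\ D>\ell\}}e^{-D}\dd t\le C(1+\ell)e^{-\ell}.
\end{equation}
The constants depend only on $p$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{pointwise}. Let $D_1=h(t_1)-w(t_1)^q\ge0$, so that $D_1=D(t_1)+O(1)$. By \eqref{trace},
\[
\int_{t_1}^\infty|w'|^p\dd t\le1-\Big(1-\frac{D_1}{h(t_1)}\Big)^{p-1}\le\frac{CD_1}{t_1}.
\]
Thus $w(t_2)\le h(t_1)^{1/q}+CL^{1/q}(D_1/t_1)^{1/p}$. Using $(x+y)^q\le x^q+C(x^{q-1}y+y^q)$, we get
\[
w(t_2)^q\le h(t_1)+CD_1^{1/p}L^{1/q}+CL(D_1/t_1)^{q-1}.
\]
If $D_1\le c\min\{t_1,L\}$ with $c$ small, the right-hand side is at most $h(t_1)+L/2$. This proves \eqref{alt}.

By \eqref{alt}, any two points $t_1<t_2$ of the set $\{t\ge1:D\le x\}$, $x\ge0$, satisfy $\min\{t_1,t_2-t_1\}\le C(1+x)$. So this set has measure at most $C(1+x)$. Integrating against $e^{-x}\dd x$ over $(\ell,\infty)$ gives \eqref{leveltail}.
\end{proof}

\begin{proof}[Proof of the upper bound in Proposition~\ref{expansion}]
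Let $\ve\to0$, and let $w=w_\ve\ge0$ attain $G(\ve)$. By the lower bound, $J(w)\ge K$. Put $Y=w^q$ and $D=t-Y$.

\smallskip
\noindent\textbf{Step 1: Localization.}
Taking $\tau=1/\ve$ in \eqref{trace} gives $w(t)^p\le2h(t+\ln\ve)^{p-1}$. So $w\to0$ uniformly on $(-\infty,t_0]$ for each fixed $t_0$. By \eqref{phi},
\begin{equation}\label{far}
\int_{-\infty}^{t_0}\varphi_p(Y)e^{-t}\dd t\le(\chi+o(1))\,\ve .
\end{equation}
Fix $\ell$ such that the right-hand side of \eqref{leveltail} is less than $K/2$. By \eqref{far}, for each $t_0\ge1$ the set $\{t>t_0:D\le\ell\}$ is nonempty once $\ve$ is small. Hence there are points $a=a_\ve\to\infty$ with $|D(a)|\le C$. Apply \eqref{alt} with $a$ as one of the two points. This gives
\begin{equation}\label{decay}
D(t)\ge ct-C\quad(1\le t\le a/2),\qquad D(t)\ge c|t-a|-C\quad(t\ge a/2).
\end{equation}

\noindent\textbf{Step 2: The outer region.}
For $1\le t\le a/2$, let $\mathcal E$ be the part of $E(w)+M(w)$ over $(-\infty,t)$. By \eqref{trace}, $w(t)\le Ct^{1/q}\mathcal E^{1/p}$. H\"older's inequality on $(t,a)$ then gives
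\[
(a-C)^{1/q}\le w(a)\le Ct^{1/q}\mathcal E^{1/p}+a^{1/q}(1-\mathcal E/p).
\]
Thus $a\mathcal E\le C+Ct^{1/q}(a\mathcal E)^{1/p}$. It follows that $a\mathcal E\le Ct$, and so $w(t)^p\le Ct^p/a$. By \eqref{phi} and \eqref{decay},
\[
\varphi_p(Y)e^{-t}\le w^pe^{-D}\le Ca^{-1}t^pe^{-ct}\qquad(1\le t\le a/2).
\]
Since $t_0$ in \eqref{far} is arbitrary, we conclude that
\begin{equation}\label{outer}
\int_{-\infty}^{a/2}\varphi_p(Y)e^{-t}\dd t\le\chi\ve+o\big(\ve+a^{-1}\big).
\end{equation}

\noindent\textbf{Step 3: The inner region.}
Put $T=a/2$ and $I=\int_T^\infty e^{Y-t}\dd t$. By \eqref{outer}, $I\ge K-o(1)$. Let $P$ be the probability measure $I^{-1}e^{Y-t}\dd t$ on $(T,\infty)$. On this interval \eqref{decay} gives $|Y-a|\le C(1+|D|)$, and therefore
\begin{equation}\label{fourth}
\int(Y-a)^4\dd P\le C\int_T^\infty e^{-D/2}\dd t\le C .
\end{equation}
Let $\bar a$ and $V$ be the mean and the variance of $Y$ under $P$. Then $\bar a=a+O(1)$ and $V\le C$.

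Put $v=\bar a^{1/p}w$. We can write
\[
Y=qv-\frac{\bar a}{p-1}+r,\qquad r=\bar a\,\psi(Y/\bar a),\qquad\psi(x)=x-qx^{1/q}+q-1 .
\]
For all $x\ge0$ we have $\psi(x)\ge0$ and $\psi(x)=(x-1)^2/(2p)+O(|x-1|^3)$. Hence \eqref{fourth} gives
\begin{equation}\label{meanr}
\int r\dd P=\frac V{2pa}+O(a^{-2}).
\end{equation}

We apply Lemma~\ref{CCl} to $v$. By Jensen's inequality,
\[
\ln\mathcal N=\frac{\bar a}{p-1}+\ln I+\ln\int e^{-r}\dd P\ge\frac{\bar a}{p-1}+\ln I-\int r\dd P .
\]
Fix $\tau\ge1$. Young's inequality and \eqref{trace} give
\[
qv(T)\le h(T-\ln\tau)+\frac{\bar a}{p-1}\int_{-\infty}^T\big(|w'|^p+\tau w^pe^{-t}\big)\dd t .
\]
Now $E(w)+\tau M(w)=1+(\tau-1)\ve$ and $h(T-\ln\tau)-T=A-\ln\tau+O(e^{-ca})$. Inserting these facts in the definition of $\mathcal D$, we obtain
\begin{equation}\label{master}
\ln\frac IK+\mathcal D\le\frac{(\tau-1)\bar a\ve}{p-1}-\ln\tau+\frac V{2pa}+O(a^{-2}).
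\end{equation}

\noindent\textbf{Step 4: Conclusion.}
Recall that $I\ge K-o(1)$. Taking $\tau>1$ in \eqref{master}, and then letting $\tau\downarrow1$, we get
\begin{equation}\label{aeps}
\liminf a\ve\ge p-1 .
\end{equation}
Taking $\tau=1$, we get $\mathcal D\to0$.

The measure $\rho\dd t$ of Lemma~\ref{CCl} is proportional to $e^{-r}\dd P$. By \eqref{meanr}, $r\to0$ in $L^1(P)$. So this measure and $P$ differ by $o(1)$ in total variation. Consequently, for suitable constants $y_\ve$, the law of $Y-y_\ve$ under $P$ converges weakly to that of $pZ$. By \eqref{fourth}, $y_\ve-a$ is bounded and the variances converge, that is, $V\to p^2\zeta_2$. Now \eqref{master} with $\tau=1$, together with \eqref{aeps}, gives
\[
I\le K\Big(1+\frac{p\zeta_2+o(1)}{2a}\Big)\le K\Big(1+\frac q2\zeta_2\,\ve\Big)+o(\ve).
\]
Adding \eqref{outer}, and using \eqref{aeps} and \eqref{kappa}, completes the proof.
\end{proof}

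From now on we put $G(0)=K$, so that $G$ is continuous on $[0,1]$.

\subsection{Proof of Theorem~\ref{T1}}
By Proposition~\ref{expansion}, $\Phi(s)\to\infty$ as $s\uparrow1$. Hence $\Phi=\infty$ on $[1,\infty)$. The supremum of $s(m)$ over $(0,1)$ is $\beta/\beta_c(\eta)$, and it is reached in $(0,1)$ exactly when $\eta>1$. So Lemma~\ref{reduction} gives $S=\infty$ if $\beta>\beta_c$, and also if $\beta=\beta_c$ and $\eta>1$.

If $\beta<\beta_c$, then $F$ is continuous on $[0,1]$, so $S<\infty$. If $\beta=1$ and $\eta\le1$, then
\begin{equation}\label{Fcrit}
F(m)=\frac{1+\eta m}{1-\eta+\eta m}\,G\big((1-\eta)m+\eta m^2\big),
\end{equation}
which is bounded if and only if $\eta<1$.

Finally, let $\eta\ge1$, $\beta=(1-\delta)\beta_c$ and $m_c=(\eta-1)/(2\eta)$. Then $1-s(m)=\delta+\beta\eta(m-m_c)^2$. As $\delta\to0$, the function $F$ stays bounded outside every neighbourhood of $m_c$. As $(m,\delta)\to(m_c,0)$,
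\[
F(m)=(K+o(1))\,\frac m{1-m}\,\frac1{\delta+\beta\eta(m-m_c)^2}.
\]
Maximizing in $m$ gives both asymptotic formulas, since $m_c/(1-m_c)=(\eta-1)/(\eta+1)$. \qed

\section{Extremal functions}\label{s4}

Whenever $S(\eta,\beta)<\infty$, the function $F$ extends continuously to $[0,1]$. The endpoint $m=1$ corresponds to vanishing, and $F(1)=\chi\beta(1+\eta)$. The endpoint $m=0$ corresponds to concentration. There $F(0)=0$ in the subcritical case and $F(0)=K/(1-\eta)$ in the critical case.

\begin{lemma}\label{vanish}
Let $S(\eta,\beta)<\infty$. If $p\ne2$, or if $p=2$ and $\beta>\beta_1(\eta)$, then $m=1$ is not a maximum point of $F$. Moreover, for $p=2$,
\[
\beta_1(\eta)\le\frac{14}{15}\,\frac{1+2\eta}{(1+\eta)^2}\le\frac{14}{15}\,\beta_c(\eta).
\]
\end{lemma}

\begin{proof}
If $p\notin\mathbb N$, then $F(1)=0$ and there is nothing to prove. If $p\in\mathbb N$, then $\sigma=1/(p-1)$. By \eqref{small}, as $m\uparrow1$,
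\[
\frac{F(m)-F(1)}\beta=(b+o(1))\beta^\sigma(1+\eta)^{1+\sigma}(1-m)^\sigma-(\chi+o(1))(1+2\eta)(1-m).
\]
For $p\ge3$ we have $\sigma<1$, so this is positive near $m=1$. For $p=2$, \eqref{subst} gives $b=\mu_{1,\theta}B_{2,\theta}/2$, and hence
\[
\beta_1=\frac{1+2\eta}{b(1+\eta)^2}.
\]
So the expression is positive near $m=1$ when $\beta>\beta_1$. Finally, for $w=(1+e^{-t})^{-2}$ we have $E(w)=1/5$, $M(w)=1/3$ and $\int w^4e^{-t}\dd t=1/7$. Therefore $b\ge15/14$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}: the subcritical case}
Since $F(0)=0$, part $(1)$ follows from Lemmas~\ref{reduction} and \ref{vanish}.

Let $p=2$. A maximizer exists if and only if $F(m)\ge F(1)$ for some $m\in(0,1)$. By Lemma~\ref{AT} and Proposition~\ref{expansion}, $\Phi$ is an increasing homeomorphism of $(0,1)$ onto $(1,\infty)$. So $F(m)\ge F(1)$ is equivalent to $\beta\ge\beta(m)$, where
\[
\beta(m)=\frac1{(1+\eta m)(1-m)}\,\Phi^{-1}\Big(\frac{1+\eta}{m(1+\eta m)}\Big).
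\]
This function is positive and continuous on $(0,1)$. It tends to $1$ as $m\to0$, and by \eqref{small} it tends to $\beta_1<1$ as $m\to1$. Thus
\begin{equation}\label{betastar}
\beta_*(\eta)=\inf_{0<m<1}\beta(m)
\end{equation}
lies in $(0,\beta_1]$, and the infimum is reached if $\beta_*<\beta_1$. For $\beta<\beta_*$ we have $F(m)<F(1)=\beta(1+\eta)$ on $(0,1)$. All the claims follow. \qed

\subsection{Proof of Theorem~\ref{T3}: the critical case}
For $0\le\eta<1$ we use the variables
\begin{equation}\label{vars}
\ve=(1-\eta)m+\eta m^2,\qquad n=\eta m .
\end{equation}
The map $m\mapsto\ve$ is an increasing bijection of $[0,1]$. For $m>0$,
\begin{equation}\label{ident}
(1-\eta)m(1+\eta m)=\ve-n^2,\qquad\eta=\frac{n(1+n)}{n+\ve}.
\end{equation}
For fixed $\ve\in(0,1]$, the last quotient is strictly increasing in $n\ge0$, and it equals $1$ at $n=\sqrt\ve$.

Let $\beta=1$. Then
\begin{equation}\label{Fn}
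(1-\eta)F(m)=\Big(1-\frac{n^2}\ve\Big)G(\ve).
\end{equation}
Put $\nu(\ve)=\sqrt{\ve(1-K/G(\ve))}$ where $G(\ve)>K$, and $\nu(\ve)=0$ elsewhere. Define
\begin{equation}\label{etastar}
\Theta(\ve)=\frac{\nu(\ve)(1+\nu(\ve))}{\nu(\ve)+\ve},\qquad\eta_*=\sup_{0<\ve\le1}\Theta(\ve).
\end{equation}
By \eqref{ident} and \eqref{Fn}, for $0<\eta<1$ and $0<\ve\le1$,
\begin{equation}\label{sign}
F(m)-\frac K{1-\eta}\quad\text{has the same sign as}\quad\Theta(\ve)-\eta .
\end{equation}

The function $\Theta$ is continuous on $(0,1]$, and $\Theta<1$ because $\nu<\sqrt\ve$. By Proposition~\ref{expansion}, $\nu(\ve)\sim\sqrt\kappa\,\ve$ as $\ve\to0$, so $\Theta(\ve)\to\eta_0$. The lower bound in that proposition gives $\nu\ge\ve(\kappa^{-1}+\ve)^{-1/2}$ for small $\ve$. Therefore
\[
\frac1{\Theta(\ve)}=\frac{1+\ve/\nu}{1+\nu}\le\frac{1+(\kappa^{-1}+\ve)^{1/2}}{1+\ve(\kappa^{-1}+\ve)^{-1/2}}=\frac1{\eta_0}-\Big(1+\frac{\sqrt\kappa}2\Big)\ve+O(\ve^2).
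\]
So $\Theta>\eta_0$ for small $\ve$. It follows that the supremum in \eqref{etastar} is reached in $(0,1]$, and that $\eta_0<\eta_*<1$.

If $0<\eta\le\eta_*$, then \eqref{sign} gives some $m>0$ with $F(m)\ge F(0)$. The same holds for $\eta=0$, since then $F=G$. So $F$ has a maximum point in $(0,1]$. By Lemma~\ref{vanish} this point lies in $(0,1)$, and Lemma~\ref{reduction} provides a maximizer. If $\eta_*\le\eta<1$, then \eqref{sign} gives $F\le F(0)=K/(1-\eta)$ on $(0,1]$. The inequality is strict when $\eta>\eta_*$, so in that case there is no maximizer.

It remains to bound $\eta_0$ from below. The function
\[
p\Psi'(p)=\int_0^\infty\frac{x/p}{1-e^{-x/p}}\,e^{-x}\dd x
\]
is strictly decreasing in $p$. Thus $\Psi'(p)<\pi^2/(6p)$, and \eqref{constants} gives $\kappa>\pi^2/12$. Hence $\eta_0>\pi/(\pi+\sqrt{12})$. \qed

\section{Proof of Theorem~\ref{T4}: Non-uniqueness of maximizers}\label{s5}

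Let $\beta=1-\delta$ with $0\le\delta<1/15$, and let $0\le\eta<1$. We regard $m$ and $n$ in \eqref{vars} as functions of $(\ve,\eta)$. By \eqref{ident}, the normalized function $f=(1-\eta)F/K$ is
\begin{equation}\label{f}
f(\ve;\eta,\delta)=\frac\beta K(\ve-n^2)\,\Phi\big(\beta(1-\ve)\big)=\frac{\beta\ve}{\delta+\beta\ve}\Big(1-\frac{n^2}\ve\Big)\frac{G(\delta+\beta\ve)}K .
\end{equation}
For $\delta>0$, all its maximum points lie in $(0,1)$, by Lemma~\ref{vanish}. By Lemma~\ref{reduction}, they correspond exactly to the values of $\|u\|^p_{L^p_\theta}$ taken by the maximizers of \eqref{sup}.

We first show that the maximum points move monotonically with $\eta$.

\begin{lemma}\label{mono}
For $0<\ve<1$,
\begin{equation}\label{deta}
\partial_\eta\ln f=\frac1{\sqrt{(1-\eta)^2+4\eta\ve}}-\frac1{1-\eta}.
\end{equation}
Consequently, if $\delta>0$ and $0\le\eta<\eta'<1$, every maximum point of $f(\cdot\,;\eta',\delta)$ is less than or equal to every maximum point of $f(\cdot\,;\eta,\delta)$.
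\end{lemma}

\begin{proof}
At fixed $\ve$, \eqref{vars} gives $\partial_\eta m=m(1-m)/(1-\eta+2\eta m)$. Since $m(1+\eta m)=\ve+\eta m$, we get
\[
\partial_\eta\ln\big(m(1+\eta m)\big)=\frac1{1-\eta+2\eta m}.
\]
Also $(1-\eta+2\eta m)^2=(1-\eta)^2+4\eta\ve$. This proves \eqref{deta}.

For $\eta>0$, the right-hand side of \eqref{deta} is strictly decreasing in $\ve$. So for $\ve<\ve'$ the ratio $f(\ve')/f(\ve)$ is strictly decreasing in $\eta$. If $\ve$ were a maximum point for $\eta$ and $\ve'$ one for $\eta'$, this ratio would be at most $1$ at $\eta$ and at least $1$ at $\eta'$. This is impossible.
\end{proof}

Fix $\eta_0<\eta_1<\eta_*<\eta_2<1$. Since $\Theta(\ve)\to\eta_0$ as $\ve\to0$, we can choose $\ve_0\in(0,1)$ with $\Theta<\eta_1$ on $(0,\ve_0]$. By \eqref{sign} and the monotonicity of $\Phi$,
\begin{equation}\label{below}
f(\ve;\eta,\delta)\le f(\ve;\eta,0)<1\qquad\text{for }0<\ve\le\ve_0,\quad\eta_1\le\eta\le\eta_2 .
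\end{equation}
We compare the two continuous functions
\[
f_-(\eta,\delta)=\max_{0\le\ve\le\ve_0}f(\ve;\eta,\delta),\qquad f_+(\eta,\delta)=\max_{\ve_0\le\ve\le1}f(\ve;\eta,\delta).
\]

\begin{lemma}\label{branches}
As $\delta\downarrow0$, uniformly for $\eta\in[\eta_1,\eta_2]$:
\begin{itemize}
\item[$(i)$] $f_-(\eta,\delta)=1-2\sqrt{\Lambda(\eta)\delta}+o(\sqrt\delta)$, and every point realizing $f_-$ satisfies $\ve\sim\sqrt{\delta/\Lambda(\eta)}$;
\item[$(ii)$] $f_+(\eta,\delta)=f_+(\eta,0)+O(\delta)$.
\end{itemize}
Moreover, $f_+(\eta_*,0)=1$, and the difference quotients of $\ln f_+(\cdot,0)$ on $[\eta_1,\eta_2]$ lie in an interval $[-C,-c]$.
\end{lemma}

\begin{proof}
On $[\eta_1,\eta_2]$ the function $\Lambda$ lies between two positive constants, and $n=\frac\eta{1-\eta}\ve+O(\ve^2)$. By \eqref{f} and Proposition~\ref{expansion}, as $(\ve,\delta)\to(0,0)$,
\begin{equation}\label{lnf}
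\ln f=-\ln\Big(1+\frac\delta{\beta\ve}\Big)-(\Lambda+o(1))\ve+O(\delta).
\end{equation}
The choice $\ve=\sqrt{\delta/\Lambda}$ gives $\ln f_-\ge-(2+o(1))\sqrt{\Lambda\delta}$.

Now let $\ve$ realize $f_-$. By \eqref{below} and compactness, $\ve\to0$. Then \eqref{lnf} forces $\delta/\ve\to0$, and so
\[
\ln f_-=-(1+o(1))\Big(\frac\delta\ve+\Lambda\ve\Big)=-(1+o(1))\Big(2\sqrt{\Lambda\delta}+\big(\sqrt{\delta/\ve}-\sqrt{\Lambda\ve}\big)^2\Big).
\]
Comparison with the lower bound proves $(i)$.

The function $\Phi$ is increasing, convex in $\ln s$, and finite on $(0,1)$. Hence it is Lipschitz in $\ln s$ on $(0,1-\ve_0]$. This gives $(ii)$.

The maximum of $\Theta$ is reached in $(\ve_0,1]$, so \eqref{sign} gives $f_+(\eta_*,0)=1$. Finally, the right-hand side of \eqref{deta} lies in some interval $[-C,-c]$ when $\ve\ge\ve_0$ and $\eta\in[\eta_1,\eta_2]$. This gives the last claim.
\end{proof}

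\begin{proof}[Proof of Theorem~\ref{T4}]
By Lemma~\ref{branches}, for small $\delta>0$ we have $f_+>f_-$ at $\eta=\eta_1$ and $f_+<f_-$ at $\eta=\eta_2$. So there is $\eta_c\in(\eta_1,\eta_2)$ with
\[
f_+(\eta_c,\delta)=f_-(\eta_c,\delta).
\]
The same lemma gives $\ln f_+(\eta_c,0)=-(2+o(1))\sqrt{\Lambda(\eta_c)\delta}$, and hence
\[
c\sqrt\delta\le\eta_c-\eta_*\le C\sqrt\delta .
\]

At $\eta=\eta_c$, the function $f$ has two global maximum points
\[
\ve_-\sim\sqrt{\delta/\Lambda(\eta_*)}\qquad\text{and}\qquad\ve_+\ge\ve_0 .
\]
They are different for small $\delta$, and both lie in $(0,1)$. By \eqref{vars}, $\ve\le m\le\ve/(1-\eta)$, and $m\sim\ve/(1-\eta)$ as $\ve\to0$. So Lemma~\ref{reduction} yields the two maximizers in $(3)$.

By Lemma~\ref{mono}, all maximum points are at least $\ve_+$ when $\eta<\eta_c$, and at most $\ve_-$ when $\eta>\eta_c$. This proves $(1)$ and $(2)$. It also shows that $\eta_c$ is the only solution of $f_+=f_-$ in $[\eta_1,\eta_2]$. Since $f_\pm$ are continuous, $\eta_c$ depends continuously on $\delta$.

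Finally, given $\eta\in(\eta_*,1)$, take $\eta_2>\eta$. Then $f_+(\eta,0)<1$, so $f_->f_+$ for small $\delta$. Now \eqref{sqrtlaw} follows from Lemma~\ref{branches}$(i)$.
\end{proof}

\begin{remark}
Non-uniqueness of the norm is exceptional. Fix $\beta\in(14/15,1)$. By Lemma~\ref{mono}, the open intervals between the least and the greatest maximum point of $f$ are disjoint for different $\eta$. So for all but countably many $\eta\in[0,1)$, all maximizers have the same $L^p_\theta$ norm. For $p=2$, the extremal of $\Phi(s)$ is unique up to sign and translation in $t$, by \cite[Corollary~1.2]{CZZ}. For those $\eta$, the maximizer of \eqref{sup} is then unique up to sign. Theorem~\ref{T4} shows that the exceptional set is nonempty for every $\beta<1$ close to $1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} E. Abreu, L. G. Fernandes Jr., On a weighted Trudinger-Moser inequality in $\R^N$, J. Differential Equations 269 (2020), 3089--3118.

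\bibitem{AT} S. Adachi, K. Tanaka, Trudinger type inequalities in $\R^N$ and their best exponents, Proc. Amer. Math. Soc. 128 (2000), 2051--2057.

\bibitem{Ad} D. R. Adams, A sharp inequality of J. Moser for higher order derivatives, Ann. of Math. 128 (1988), 385--398.

\bibitem{AD} Adimurthi, O. Druet, Blow-up analysis in dimension 2 and a sharp form of Trudinger-Moser inequality, Comm. Partial Differential Equations 29 (2004), 295--322.

\bibitem{CL} E. Carlen, M. Loss, Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$, Geom. Funct. Anal. 2 (1992), 90--104.

\bibitem{CC} L. Carleson, S.-Y. A. Chang, On the existence of an extremal function for an inequality of J. Moser, Bull. Sci. Math. 110 (1986), 113--127.

\bibitem{CST} D. Cassani, F. Sani, C. Tarsi, Equivalent Moser type inequalities in $\R^2$ and the zero mass case, J. Funct. Anal. 267 (2014), 4236--4263.

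\bibitem{CZZ} D. Cassani, X. Zhang, R. Zhu, Uniqueness and nondegeneracy of extremals for the Trudinger-Moser inequality in the plane, arXiv:2612.03450.

\bibitem{CFM} P. Cl\'ement, D. G. de Figueiredo, E. Mitidieri, Quasilinear elliptic equations with critical exponents, Topol. Methods Nonlinear Anal. 7 (1996), 133--170.

\bibitem{OO2} J. F. de Oliveira, J. M. do \'O, Equivalence of critical and subcritical sharp Trudinger-Moser inequalities in fractional dimensions and extremal functions, arXiv:2108.04977.

\bibitem{OO} J. F. de Oliveira, J. M. do \'O, On a sharp inequality of Adimurthi-Druet type and extremal functions, arXiv:2203.14181.

\bibitem{DS} J. M. do \'O, M. de Souza, A sharp inequality of Trudinger-Moser type and extremal functions in $H^{1,n}(\R^n)$, J. Differential Equations 258 (2015), 4062--4101.

\bibitem{GL} K. Guo, Y. Liu, Extremals and thresholds for critical singular anisotropic Moser-Trudinger inequalities, arXiv:2609.21250.

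\bibitem{IMNS} S. Ibrahim, N. Masmoudi, K. Nakanishi, F. Sani, Sharp threshold nonlinearity for maximizing the Trudinger-Moser inequalities, arXiv:1902.00958.

\bibitem{IIW} N. Ikoma, M. Ishiwata, H. Wadade, Existence and non-existence of maximizers for the Moser-Trudinger type inequalities under inhomogeneous constraints, Math. Ann. 373 (2019), 831--851.

\bibitem{Is} M. Ishiwata, Existence and nonexistence of maximizers for variational problems associated with Trudinger-Moser type inequalities in $\R^N$, Math. Ann. 351 (2011), 781--804.

\bibitem{LLZ} N. Lam, G. Lu, L. Zhang, Equivalence of critical and subcritical sharp Trudinger-Moser-Adams inequalities, arXiv:1504.04858.

\bibitem{LS} Li, Sun, A dual variational principle for the Moser-Trudinger inequality: existence, uniqueness and stability of extremals, arXiv:2610.25375.

\bibitem{LZ} G. Lu, M. Zhu, A sharp Trudinger-Moser type inequality involving $L^n$ norm in the entire space $\R^n$, arXiv:1703.00901.

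\bibitem{MT} G. Mancini, P.-D. Thizy, Non-existence of extremals for the Adimurthi-Druet inequality, arXiv:1711.05022.

\bibitem{Mo} J. Moser, A sharp form of an inequality by N. Trudinger, Indiana Univ. Math. J. 20 (1970/71), 1077--1092.

\bibitem{Ng} V. H. Nguyen, Extremal functions for the Moser-Trudinger inequality of Adimurthi-Druet type in $W^{1,N}(\R^N)$, arXiv:1702.07970.

\bibitem{Tr} N. S. Trudinger, On imbeddings into Orlicz spaces and some applications, J. Math. Mech. 17 (1967), 473--483.

\end{thebibliography}

\end{document}
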